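\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\title[Property A does not imply product type]{A short proof that
Krieger's property A does not imply product type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Munteanu's theorem that an
ergodic non-singular transformation can have Krieger's property A
without being of product type.
\end{abstract}
\maketitle

\section{Introduction}
Krieger \cite{K} found the first ergodic non-singular transformation
that is not of product type, that is, not orbit equivalent to a product
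odometer. He distinguished it by an invariant, property A, which all
product odometers of type $III$ possess and which his example lacks.
Connes and Woods \cite{CW} later characterized product type, in the
$III_0$ case, by approximate transitivity of the associated flow.
Giordano and Handelman \cite{GH} then exhibited a flow that is not
approximately transitive. It comes from the fixed point algebra of an
involution of an infinite tensor product of matrix algebras.

Answering a question of Dooley and Hamachi \cite{DH}, Munteanu \cite{M}
showed that property A does not imply product type. He realized the
Giordano--Handelman example by a parity condition on the tail relation
of a product space, and proved that the resulting transformation has
property A. His proof adapts Krieger's argument for odometers. It
centers and rescales sums of independent variables, extracts a limit law
by Helly's theorem, and corrects the parity through a case analysis. The
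failure of product type is quoted from \cite{GH} and \cite{CW}.

We use the same construction and replace this proof by one observation.
Setting two consecutive non-zero coordinates to zero respects the
parity, preserves measure as a many-to-one map, and has constant
Radon--Nikodym cocycle. Property A follows in a few lines
(Theorem~\ref{main}). Of the earlier argument we keep only the passage
to a cylinder in which a given set is dense.

Section~2 fixes the terminology. In Section~3 we define the
transformation $T$ and prove directly that it is ergodic and, for fast
growing alphabets, not of product type. The example and this last fact
are due to Giordano and Handelman, whose exponents are $5^n$. We include
an elementary proof so that neither \cite{GH} nor \cite{CW} is needed.
Its first step, approximating an equivalent measure by a product, is the
usual starting point for showing that product type implies approximate
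transitivity. Section~4 proves property A, using nothing from Section~3
except the definition of $T$ and the formula for its cocycle.

\section{Preliminaries}
We refer to \cite{DS} for background. Transformations are invertible and
act on Lebesgue spaces, and invariant null sets are discarded freely.
Let $T$ be an aperiodic non-singular transformation of $(X,\mu)$, with
orbit relation $\R$. For a $\sigma$-finite measure $\nu\sim\mu$, the
logarithmic Radon--Nikodym cocycle on $\R$ is
\[
c_\nu(x,T^kx)=\log\frac{d\nu\circ T^k}{d\nu}(x).
\]
For every $\gamma$ in the full group of $T$ we have
$\log\frac{d\nu\circ\gamma}{d\nu}(x)=c_\nu(x,\gamma x)$, so $c_\nu$
depends only on $\R$ and $\nu$. If $h=d\mu/d\nu$, then
\begin{equation}\label{change}
c_\mu(x,y)=c_\nu(x,y)+\log h(y)-\log h(x).
\end{equation}

A number $t\in[-\infty,\infty]$ is an \emph{essential value} if, for
every neighborhood $V$ of $t$ and every set $A$ of positive measure, the
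points $x\in A$ with $c_\mu(x,y)\in V$ for some $y\in A\cap\R(x)$ form a
set of positive measure. An ergodic $T$ is of type $III_0$ if its
essential values are exactly $0$ and $\pm\infty$.

Let $(Y,\nu)=\prod_{i\geqslant1}(Y_i,\nu_i)$, where
$Y_i=\{0,\dots,k_i-1\}$ and each $\nu_i$ is a probability measure of
full support. The \emph{product odometer} on $Y$ adds $1$ to the first
coordinate, with carry to the right. Outside a countable set, two points
lie in the same orbit exactly when they are \emph{tail equivalent}, that
is, differ in finitely many coordinates. For such points
\begin{equation}\label{prodcocycle}
c_\nu(x,y)=\sum_i\log\frac{\nu_i(y_i)}{\nu_i(x_i)}.
\end{equation}
A \emph{cylinder of length $k$} is a set obtained by prescribing the
first $k$ coordinates. A transformation is of \emph{product type} if
some non-singular isomorphism carries its orbits onto those of a product
odometer.

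\begin{definition}[\cite{K}; see also {\cite[Section 2]{JM}}]
For $B\subseteq X$ and $s,\delta>0$, let $K_{\nu,T}(B,s,\delta)$ be the
set of $x\in B$ for which some $y\in B\cap\R(x)$ satisfies
\[
e^{s-\delta}<|c_\nu(x,y)|<e^{s+\delta}.
\]
We say that $T$ has \emph{property A} if, for some $\sigma$-finite
$\nu\sim\mu$ and some $\eta,\delta>0$, each set $A$ of positive measure
has a subset $B$ of positive measure with
\[
\limsup_{s\to\infty}\nu\bigl(K_{\nu,T}(B,s,\delta)\bigr)>\eta\,\nu(B).
\]
\end{definition}

\section{Construction of the transformation $T$}
Fix integers $m_n\geqslant2$ with $m_n\to\infty$, and put
$\ell_n=\log m_n$. Let
\[
(X,\mu)=\prod_{n\geqslant1}\bigl(\{0,1,\dots,m_n\},\mu_n\bigr),\qquad
\mu_n(0)=\frac12,\quad \mu_n(i)=\frac1{2m_n}\ \ (i\neq0).
\]
Put $\pi_n(x)=0$ if $x_n=0$ and $\pi_n(x)=1$ otherwise. Under $\mu$ the
$\pi_n$ are independent fair bits. Write
\[
\Delta(x,y)=\{n:\pi_n(x)\neq\pi_n(y)\},
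\]
and let $x\,\R\,y$ mean that $x$ and $y$ are tail equivalent and
$|\Delta(x,y)|$ is even. This equivalence relation splits every tail
class in two. By \eqref{prodcocycle},
\begin{equation}\label{cocycle}
c_\mu(x,y)=\sum_n\ell_n\bigl(\pi_n(x)-\pi_n(y)\bigr)
\qquad(x\,\R\,y).
\end{equation}

Let $O$ be the odometer on $X$, and define
\[
Tx=O^{r(x)}x,\qquad r(x)=\min\{r\geqslant1:\ O^rx\ \R\ x\}.
\]
An $O$-orbit is a two-sided sequence of blocks, in each of which $x_1$
runs from $0$ to $m_1$ while the other coordinates stay fixed. Both
$\R$-classes of the orbit meet every block. Hence $T$ is an invertible
non-singular transformation whose orbits are the $\R$-classes.

The relation considered in \cite{M} is $\R$ with $m_n=5^n$. The example
of \cite{GH} has $\ell_n$ proportional to $5^n$ (compare
\cite[Section 4]{JM}), as for $m_n=2^{5^n}$. We treat both at once; see
Remark~\ref{rem} for the difference.

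\begin{lemma}\label{erg}
$T$ is ergodic.
\end{lemma}

\begin{proof}
Let $A$ be $\R$-invariant and let $Z$ be a cylinder of length $n$. By
invariance, $\mu(A\mid Z)$ depends only on the parity $i$ of
$\pi_1+\dots+\pi_n$ on $Z$; call it $a_n(i)$. Conditioning on $x_{n+1}$
gives $a_n(i)=\frac12\bigl(a_{n+1}(0)+a_{n+1}(1)\bigr)$ for both values
of $i$. So $A$ is independent of every cylinder, hence of itself.
\end{proof}

For the rest of this section assume that
\begin{equation}\label{growth}
m_{n+1}\geqslant m_n^3\qquad(n\geqslant1).
\end{equation}
If $e_p,\dots,e_q$ are integers with $|e_n|\leqslant2$ and $e_q\neq0$,
then
\begin{equation}\label{gap}
\Bigl|\sum_{n=p}^q e_n\ell_n\Bigr|
\geqslant\ell_q-2\sum_{n=p}^{q-1}\ell_n
=\ell_p+\sum_{n=p}^{q-1}(\ell_{n+1}-3\ell_n)\geqslant\ell_p.
\end{equation}

\begin{proposition}\label{nonprod}
If \eqref{growth} holds, then $T$ is not of product type.
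\end{proposition}

\begin{proof}
Suppose otherwise. Then we may identify $X$, up to null sets, with a
product space $(Y,\nu)=\prod(Y_i,\nu_i)$ so that $\nu\sim\mu$ and $\R$
is the tail relation of $Y$. We will show that a finite non-empty family
of the bits $\pi_n$ has nearly constant parity, which is absurd. Put
$\varepsilon=1/100$.

\smallskip\noindent\emph{Step 1: approximating $\mu$ by a product.}
Write points of $Y$ as $(u,w)\in U\times W$, where
$U=\prod_{i\leqslant N}Y_i$ and $W=\prod_{i>N}Y_i$. Let $f=d\mu/d\nu$,
let $f_N$ be its conditional expectation given $u$ with respect to
$\nu$, and put $\lambda=f_N\nu$. This is a product probability measure
on $U\times W$, and $h=d\mu/d\lambda=f/f_N$. As $N\to\infty$, we have
$f_N\to f$ almost everywhere and in $L^1(\nu)$, and $\{\pi_1=1\}$ is
approximated in measure by sets depending only on $u$. So we can fix $N$
and a set $G$ such that
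\begin{enumerate}
\item[(i)] $|\lambda(C)-\mu(C)|\leqslant\varepsilon$ for all measurable
$C$, and $\lambda(G)\geqslant1-\varepsilon$;
\item[(ii)] on $G$ we have $|\log h|<\ell_1/4$, and $\pi_1$ depends only
on $u$.
\end{enumerate}
If $(u_0,w_0)$ and $(u,w)$ are independent with law $\lambda$, then each
of the four points
\[
(u_0,w_0),\quad(u,w_0),\quad(u_0,w),\quad(u,w)
\]
has law $\lambda$. By Fubini's theorem we can fix $z=(u_0,w_0)$ so that
the set $\Omega$ of those $(u,w)$ for which all four points lie in $G$
has $\lambda(\Omega)\geqslant1-4\varepsilon$. Define random sets of
indices
\[
P=\Delta\bigl(z,(u,w_0)\bigr),\qquad
Q=\Delta\bigl(z,(u_0,w)\bigr),\qquad
D=\Delta\bigl(z,(u,w)\bigr).
\]
Under $\lambda$, the sets $P$ and $Q$ are independent. Since
$z\,\R\,(u,w_0)$, the set $P$ is finite and of even size. Since $U$ is
finite, $P$ takes finitely many values.

\smallskip\noindent\emph{Step 2: on $\Omega$, $D$ is the disjoint union
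of $P$ and $Q$.}
By \eqref{prodcocycle}, $c_\lambda((u_0,w),(u,w))$ does not depend on
$w$. So \eqref{change} and (ii) give, on $\Omega$,
\[
\bigl|c_\mu(z,(u,w_0))-c_\mu((u_0,w),(u,w))\bigr|<\ell_1.
\]
By \eqref{cocycle}, the difference on the left is a finite sum
$\sum e_n\ell_n$ with
\[
e_n=\pi_n(z)-\pi_n(u,w_0)-\pi_n(u_0,w)+\pi_n(u,w).
\]
By \eqref{gap}, every $e_n$ vanishes. Whether $\pi_n(z)$ is $0$ or $1$,
this says that $1_D(n)=1_P(n)+1_Q(n)$.

\smallskip\noindent\emph{Step 3: the parity contradiction.}
Let
\[
I=\{n:\lambda(n\in Q)<1/5\}.
\]
By (ii), $1\notin Q$ on $\Omega$, so $1\in I$. For $n\in I$, Step 2, (i)
and $\mu(n\in D)=\frac12$ give
\[
\lambda(n\in P)\geqslant
\Bigl(\frac12-\varepsilon\Bigr)-\frac15-4\varepsilon>\frac15.
\]
In particular $I$ is finite, since only finitely many indices ever
belong to $P$.

Given a value of $P$ that contains an index outside $I$, the independent
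set $Q$ contains that index with probability at least $1/5$. Likewise,
given a value of $Q$ that contains an index in $I$, the set $P$ contains
that index with probability at least $1/5$. But
$\lambda(P\cap Q\neq\emptyset)\leqslant4\varepsilon$ by Step 2. Hence
\[
\lambda(P\not\subseteq I)\leqslant20\varepsilon,\qquad
\lambda(Q\cap I\neq\emptyset)\leqslant20\varepsilon.
\]
Outside these two events and $Y\setminus\Omega$, we have $D\cap I=P$,
which has even size. By (i), therefore,
$\mu(|D\cap I|\text{ is odd})\leqslant45\varepsilon<\frac12$. On the
other hand, $|D\cap I|\equiv\sum_{n\in I}(\pi_n+\pi_n(z))\pmod 2$, and
$I$ is finite and non-empty, so this probability equals $\frac12$.
\end{proof}

\section{Property A for $T$}
In this section the sequence $m_n\to\infty$ is again arbitrary.

\begin{theorem}\label{main}
The transformation $T$ has Krieger's property A. One can take $\nu=\mu$,
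$\eta=1/8$ and any $\delta>0$.
\end{theorem}

\begin{proof}
Let $\mu(A)>0$. By martingale convergence there is a cylinder $Z$, of
length $k$ say, with $\mu(Z\setminus A)<\mu(Z)/8$. Put $B=A\cap Z$. For
$n>k$ consider the disjoint sets
\[
E=\{x\in Z:x_n\neq0,\ x_{n+1}\neq0\},\qquad
F=\{x\in Z:x_n=x_{n+1}=0\},
\]
and the map $\varphi:E\to F$ that sets $x_n$ and $x_{n+1}$ to zero. Both
sets have measure $\mu(Z)/4$, and $\varphi$ leaves the other coordinates
unchanged. As $\mu$ is a product measure, $\varphi$ pushes $\mu|_E$
forward to $\mu|_F$.

The map $\varphi$ changes exactly two bits, so $x\,\R\,\varphi(x)$, and
$c_\mu(x,\varphi(x))=\ell_n+\ell_{n+1}$ by \eqref{cocycle}. Thus, with
$s_n=\log(\ell_n+\ell_{n+1})$, every $x\in E\cap B$ with
$\varphi(x)\in B$ lies in $K_{\mu,T}(B,s_n,\delta)$. It follows that
\[
\mu\bigl(K_{\mu,T}(B,s_n,\delta)\bigr)
\geqslant\mu(E)-\mu(E\setminus B)-\mu(F\setminus B)
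\geqslant\frac{\mu(Z)}4-\mu(Z\setminus B).
\]
The right side does not depend on $n$ and exceeds
$\mu(Z)/8\geqslant\mu(B)/8$. Since $s_n\to\infty$, the theorem follows.
\end{proof}

\begin{corollary}\label{cor}
Property A does not imply product type. Specifically, if \eqref{growth}
holds, for example if $m_n=2^{5^n}$, then $T$ is ergodic, is of type
$III_0$, has property A, and is not of product type.
\end{corollary}

\begin{proof}
By Lemma~\ref{erg}, Proposition~\ref{nonprod} and Theorem~\ref{main},
only the type remains to be checked. The last proof shows that the
cocycle takes the value $\ell_n+\ell_{n+1}$ inside any set of positive
measure, for all large $n$. So $+\infty$, and by symmetry $-\infty$, is
an essential value. Inside a cylinder of length $k$, the non-zero values
of the cocycle have modulus at least $\ell_{k+1}$, by \eqref{cocycle}
and \eqref{gap}. So $0$ is the only finite essential value.
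\end{proof}

\begin{remark}\label{rem}
Theorem~\ref{main} includes the choice $m_n=5^n$ printed in the arXiv
version of \cite{M}, and so contains Theorem~4.2 of that paper as
stated. For the corollary, however, that choice has to be replaced by a
faster one, such as $2^{5^n}$.

Indeed, if $m_n=5^n$, the cocycle takes its values in
$(\log5)\mathbb{Z}$. With $Z$, $B$ and $n$ as in the proof of
Theorem~\ref{main}, the set $B$ fills more than half of each of
$Z\cap\{x_n=0,\ x_{n+1}\neq0\}$ and $Z\cap\{x_n\neq0,\ x_{n+1}=0\}$.
Hence a positive measure set of points of $B$ in the first set agree, in
all other coordinates, with a point of $B$ in the second. Such pairs are
$\R$-equivalent and have cocycle $\ell_{n+1}-\ell_n=\log5$. So $T$ is
then of type $III_{1/5}$, and by Krieger's uniqueness theorem for that
type (see \cite{DS}) it is of product type.
\end{remark}

\end{document}
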